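# Real-rooted integer polynomials are face polynomials of balanced complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell and Skandera conjectured that every real-rooted polynomial with positive integer coefficients and constant term 1 is the $f$-polynomial of a simplicial complex. We prove the conjecture, and show that the complex can be chosen balanced. The coefficients therefore satisfy the Frankl–Füredi–Kalai inequalities as well as the Kruskal–Katona inequalities.

## 1. Introduction

Let $f_j(\Delta)$ be the number of $j$-element faces of a simplicial complex $\Delta$. Its $f$-polynomial is $\sum_j f_j(\Delta)t^j$. The complex is *$d$-colorable* if its vertices can be colored with $d$ colors so that no face repeats a color. It is *balanced* if it is $(\dim\Delta+1)$-colorable.

**Theorem A.** *Let $p(t)=1+a_1t+\dots+a_dt^d$ have positive integer coefficients and only real zeros. Then $p$ is the $f$-polynomial of a balanced simplicial complex.*

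**Previous results.** Bell and Skandera [BS] conjectured Theorem A without the word "balanced". They proved that $p$ is the $f$-polynomial of a multicomplex. They also proved the conjecture when all zeros lie in $[-1,0)$, and showed that it has at most finitely many exceptions in each degree.

Mu and Welker [MW] wrote $a_j=\binom{x_j}{j}$ with $x_j$ real and showed that $x_1\ge\dots\ge x_d$. They proved the conjecture when $x_{j-1}\ge\lceil x_j\rceil$ for all $j$, and for several classical families. In September 2026, Liu, Wang and Zhang [LWZ] showed that a decomposition proposed in [MW] does not preserve real-rootedness, and recorded the problem as open.

Theorem A settles the conjecture in all degrees, and does so with the smallest possible number of colors. It has the following consequence.

**Corollary B.** *Let $h(t)=\sum_j\gamma_jt^j(1+t)^{n-2j}$ be real-rooted, with nonnegative integer coefficients and $h(0)=1$. Then $(\gamma_0,\gamma_1,\dots)$ is the $f$-vector of a balanced complex.*

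*Proof.* The polynomial $\gamma(x)=\sum\gamma_jx^j$ has integer coefficients and constant term 1. Each of its zeros has the form $t/(1+t)^2$ with $t\ne0,-1$ and $h(t)=0$, so it is real and negative. Theorem A applies. ∎

Guo and Kang [GK] had deduced from [BS] that this $\gamma$-vector is the $f$-vector of a multicomplex. Corollary B proves the balanced form of the Nevo–Petersen conjecture [NP] for every flag homology sphere with real-rooted $h$-polynomial. This does not cover all flag spheres [Gal].

**Method.** Like Nevo and Petersen [NP], we prove nonlinear inequalities for a sequence by building a colored complex with that sequence as its face numbers. The two operations behind their analysis of small $\gamma$-vectors are products and the recursion $\gamma(\Delta)=\gamma(\Delta')+t\gamma(\mathrm{lk})$. For face numbers, these are joins and the attachment of a cone.

Joins reduce Theorem A to irreducible polynomials, and iterated cones over Turán complexes supply the remaining construction. Irreducibility forces a large discriminant. This gives a gap in the Newton–Maclaurin inequalities that exceeds the rounding losses of the construction.

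## 2. Preliminaries

For $x\in\mathbb R^n$, let $e_j(x)$ be the $j$-th elementary symmetric function, and put $E_j(x)=e_j(x)/\binom nj$. Newton's inequalities $E_j^2\ge E_{j-1}E_{j+1}$ hold for all real $x$. If $x$ has mean $\mu$ and central moments $m_2,m_3$, then

$$E_2(x)=\mu^2-\frac{m_2}{n-1},\qquad E_3(x-\mu)=\frac{2m_3}{(n-1)(n-2)}.\tag{1}$$

For $i\le n$, let $x^{(i)}\in\mathbb R^i$ list the zeros of the $(n-i)$-th derivative of $\prod_j(X-x_j)$. Then $E_j(x^{(i)})=E_j(x)$ for $j\le i$. The entries of $x^{(i)}$ lie in $[\min x,\max x]$, and they are distinct if those of $x$ are. The operation commutes with translation.

We use two published results.

**Frankl–Füredi–Kalai theorem** [FFK]. *Let $K\le d$. A sequence $(1,a_1,\dots,a_K)$ of positive integers is the $f$-vector of a $d$-colorable complex if and only if, for each $1\le k<K$, some $d$-colorable complex has $f_k\le a_k$ and $f_{k+1}\ge a_{k+1}$.*

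**Odlyzko's unconditional discriminant bounds** (see [Vo, §1.1 and Table 1]). *If a totally real number field has degree $d$ and discriminant $D$, then $D^{1/d}$ exceeds the following value.*

| $d$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | $\ge11$ |
|---|---|---|---|---|---|---|---|---|---|
| bound | 3.6 | 5.0 | 6.5 | 7.9 | 9.3 | 10.5 | 11.8 | 12.9 | 14 |

## 3. The arithmetic gap

For $x\in\mathbb R^n$ with $n\ge2$, put

$$\operatorname{Disc}(x)=\prod_{i<j}(x_i-x_j)^2,\qquad v(x)=\left(\frac{\operatorname{Disc}(x)}{\prod_{i=1}^n i^i}\right)^{1/\binom n2}.$$

The product $\prod i^i$ is the discriminant of the Hermite polynomial $\mathrm{He}_n=e^{-\partial^2/2}X^n$.

The first lemma is due to Garza-Vargas, Srivastava and Stier [GSS]. We include a short proof by their heat-flow method.

**Lemma 1.** *If $n\ge3$ and $x$ has distinct entries, then $v(x^{(n-1)})\ge v(x)$.*

*Proof.* Let $F_t=e^{-t\partial^2/2}\prod(X-x_i)$. Its zeros $x_i(t)$ have velocities $s_i=\sum_{j\ne i}(x_i-x_j)^{-1}$, and

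$$\frac d{dt}\log\operatorname{Disc}(x)=2\sum s_i^2.$$

In particular, the zeros remain real and distinct for $t\ge0$. The zeros $y_j(t)$ of $F_t'$ follow the same flow, so $\frac d{dt}\log\operatorname{Disc}(y)=2\sum\dot y_j^2$.

Let $\Pi$ be the orthogonal projection onto $(1,\dots,1)^\perp$. On this space, $\Pi\operatorname{diag}(x)\Pi$ has eigenvalues $y_j$, with eigenvectors $\big((y_j-x_i)^{-1}\big)_i$. Hence the $\dot y_j$ are the diagonal entries of $\Pi\operatorname{diag}(s)\Pi$ in an orthonormal basis. Since $\sum s_i=0$,

$$\sum\dot y_j^2\le\operatorname{tr}\big((\Pi\operatorname{diag}(s)\Pi)^2\big)=\frac{n-2}{n}\sum s_i^2 .$$

As $(n-2)/n=\binom{n-1}2/\binom n2$, the ratio $v(y(t))/v(x(t))$ is nonincreasing. It tends to 1, because $t^{-n/2}F_t(\sqrt t\,X)\to\mathrm{He}_n$ and $\mathrm{He}_n'=n\,\mathrm{He}_{n-1}$. So it is at least 1 at $t=0$. ∎

The next lemma is a variant of Siegel's refinement of the AM–GM inequality [Si].

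**Lemma 2.** *If $x$ has distinct positive entries, with arithmetic mean $A$ and geometric mean $G$, then $(n-1)v(x)\le A^2-G^2$.*

*Proof.* Let $J$ be the Jacobi matrix of the uniform probability measure on the $x_i$, with off-diagonal entries $b_i$. Its eigenvalues are the $x_i$. Computing the Hankel determinant of the measure in the two standard ways gives

$$\operatorname{Disc}(x)/n^n=\prod_{i<n}b_i^{2(n-i)}.$$

Write $J=BB^{\mathsf T}$, where $B$ is lower bidiagonal with diagonal entries $\sqrt{q_i}$ and subdiagonal entries $\sqrt{p_i}$. Then

$$b_i^2=q_ip_i,\qquad nA=\sum q_i+\sum p_i,\qquad G^n=\prod q_i.$$

The weights $\omega_i=(n-i)/\binom n2$ sum to 1 and satisfy $\omega_i+\omega_{n+1-i}=2/n$. Put $Q=\sum\omega_iq_i$ and $Q'=\sum\omega_{n+1-i}q_i$. Weighted AM–GM gives $G^2\le QQ'$ and

$$v(x)=\prod_{i<n}\Big(q_i\,\frac{p_i}{n-i}\Big)^{\omega_i}\le Q\,\frac{\sum p_i}{\binom n2}.$$

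Therefore $G^2+(n-1)v(x)\le Q\big(Q'+\tfrac2n\sum p_i\big)=Q(2A-Q)\le A^2$. ∎

Call $\alpha\in\mathbb R^d$ a *conjugate vector* if $\prod(X-\alpha_i)$ has integer coefficients and is irreducible over $\mathbb Q$.

**Lemma 3.** *If $d\ge3$, every conjugate vector $\alpha\in\mathbb R^d$ satisfies $v(\alpha)>\dfrac{3}{2(d-1)}$.*

*Proof.* We need $\operatorname{Disc}(\alpha)>N_d$, where $N_d=\big(\tfrac3{2(d-1)}\big)^{\binom d2}\prod_{i\le d}i^i$. Since $\operatorname{Disc}(\alpha)$ is at least the discriminant of $\mathbb Q(\alpha_1)$, it suffices to compare $N_d^{1/d}$ with Odlyzko's bounds. For $d=3,4,5$, it is less than $3.58$, $4.6$ and $5.5$ respectively.

For $j\ge2$, the inequality $\log(1-1/j)\le-1/j-1/(2j^2)$ gives

$$\frac{N_{j+1}}{N_j}=(j+1)\Big(1+\frac1j\Big)^j\Big(\frac32\Big)^j\Big(1-\frac1j\Big)^{\binom j2}\le(j+1)e^{1.4-0.094j}.$$

This bound also holds for $j=1$, if we set $N_1=1$. Multiplying, and using $d!\le e\sqrt d\,(d/e)^d$ and $(\log d-0.8)/(2d)<0.083$, we get

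$$N_d^{1/d}\le1.7\,d\,e^{-0.047d}.$$

For $d=6,\dots,10$, the right side is less than $7.7$, $8.6$, $9.4$, $10.1$ and $10.7$. It is less than $13.4$ for every $d$. ∎

From now on, for $1\le k<d$, we write

$$K=k+1,\qquad R=d-k,\qquad w=\frac{k}{d-1}\le1 .$$

**Proposition 4.** *Let $d\ge3$, and let $\alpha\in\mathbb R^d$ be a conjugate vector with $E_1,\dots,E_K>0$. Put $G=E_K^{1/K}$ and $\lambda=E_K/E_k$. Then*

$$G^4>\lambda^2\Big(G^2+\frac{3w}2\Big)\qquad\text{and}\qquad G>\lambda\Big(1+\frac{9w}{2\lambda^2}\Big)^{1/6}.\tag{2}$$

*Proof.* Let $\eta=\alpha^{(K)}$. Its entries are distinct. They are positive, because all its elementary symmetric functions are positive.

The vector $(1/\eta_i)$ has arithmetic mean $1/\lambda$ and geometric mean $1/G$, and $v(1/\eta)=v(\eta)/G^4$. Lemmas 1–3 give

$$\frac1{\lambda^2}-\frac1{G^2}\ge\frac{k\,v(\alpha)}{G^4}>\frac{3w}{2G^4},$$

which is the first inequality. With $y=G^2/\lambda^2$, it says that $y(y-1)>3w/(2\lambda^2)$. The second inequality follows from $y^3=1+3y(y-1)+(y-1)^3$. ∎

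## 4. Turán complexes

The *Turán complex* $T_{n,r}$ has $n\ge0$ vertices, divided as equally as possible into $r$ color classes, some of which may be empty. Its faces are the sets with no repeated color. If $\tau\in\mathbb Z^r$ lists the class sizes, then $f_j(T_{n,r})=e_j(\tau)$.

These vectors satisfy an inequality in the direction opposite to (2).

**Lemma 5.** *Let $n\ge r\ge i\ge2$, and put $\mu=n/r$ and $\omega=(i-1)/(r-1)$. Then*

$$\frac1i\log\frac{E_{i-1}(\tau)^i}{E_i(\tau)^{i-1}}\le\omega\min\Big\{\frac1{5\mu^2},\frac1{11}\Big\}.$$

*Proof.* Write $\mu=m+\theta$, with $m\ge1$ an integer and $0\le\theta<1$. Let $\eta=\tau^{(i)}\in[m,m+1]^i$, and let $\langle\cdot\rangle$ denote the average over its entries. By (1), $\eta$ has mean $\mu$ and central moments

$$m_2=\omega\theta(1-\theta),\qquad m_3=\omega'(1-2\theta)m_2 .$$

Here $\omega'=(i-2)/(r-2)\in[0,1]$, read as $0$ when $i=2$.

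Put $\psi(z)=\log z+1/z-1$. The left side of the lemma equals

$$\langle\log(\eta/\mu)\rangle+\log\langle\mu/\eta\rangle\le\langle\psi(\eta/\mu)\rangle .$$

We have $\psi(z)=(z-1)^2\chi(z)$, where $\chi(z)=\int_0^1s\,(1+s(z-1))^{-2}ds$. The function $\chi$ is convex and decreasing, and $\chi(1)=\frac12$. With $x=\theta/m\in[0,1]$, the bound $\log(1+x)\ge2x/(2+x)$ gives

$$\chi(m/\mu)\le\frac{(1+x)^2}{2+x}\le\frac12+\frac{5x}6\le\frac12+\frac{5\theta}6 .$$

By convexity, $\chi(y/\mu)\le\frac12+\frac{5\theta}6(m+1-y)$ for $y\in[m,m+1]$. Hence

$$\mu^2\langle\psi(\eta/\mu)\rangle\le\frac{m_2}2+\frac{5\theta}6\big((1-\theta)m_2-m_3\big)\le\omega\kappa,$$

where

$$\kappa=\theta(1-\theta)\Big(\frac12+\frac{5\theta}6\max\{\theta,1-\theta\}\Big).$$

It remains to show that $\kappa\le\frac15$ and $\kappa/(1+\theta)^2\le\frac1{11}$.

If $\theta\le\frac12$, the last factor of $\kappa$ is at most $\frac{17}{24}$. Both bounds follow, since $\theta(1-\theta)\le\frac14$ and $\theta(1-\theta)\le(1+\theta)^2/8$.

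If $\theta\ge\frac12$, then $6\kappa=\theta(1-\theta)(3+5\theta^2)$. This polynomial is concave. At $\theta=0.65$ its value is less than $1.164$ and its slope is $-0.055$. So $6\kappa<1.2$, and $\kappa/(1+\theta)^2<0.2/2.25<\frac1{11}$. ∎

For $2\le i\le r$ and $\lambda>0$, define

$$L_i(\tau,\lambda)=i\lambda E_{i-1}(\tau)-(i-1)E_i(\tau),\qquad M_{r,i}(\lambda)=\sup_{n\ge0}L_i(\tau,\lambda).$$

**Lemma 6.**

(a) *$M_{r,2}(\lambda)\le\lambda^2+\frac1{4(r-1)}$.*

(b) *If $\lambda\le1$, then $M_{r,i}(\lambda)\le\lambda$. Moreover $L_i(\tau,\lambda)\le i\lambda-(i-1)$ whenever $n\ge r$.*

(c) *If $\lambda\ge1$, then*

$$M_{r,i}(\lambda)\le\lambda^i\exp\Big(\frac{i(i-1)}{11(r-1)}\Big)\quad\text{and}\quad M_{r,i}(\lambda)\le\lambda^i\Big(1+\frac{i}{5(r-1)\lambda^2}\Big)^{i-1}.$$

*Proof.* Part (a) follows from (1), since $\tau$ has variance at most $\frac14$.

Suppose $n<r$, so that $\tau\in\{0,1\}^r$. Then $L_i(\tau,1)$ is the probability that a uniformly random set of $i$ coordinates contains at most one zero, so it is at most 1. For $\lambda\le1$, this gives $L_i(\tau,\lambda)\le\lambda$. For $\lambda\ge1$, it gives $L_i(\tau,\lambda)\le1+i(\lambda-1)\le\lambda^i$.

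Now suppose $n\ge r$. The number $L_i$ is the average of $\lambda e_{i-1}-(i-1)e_i$ over all sets of $i$ coordinates. For $\lambda\le1$, this expression is nonincreasing in each variable on $[1,\infty)^i$. So $L_i\le i\lambda-(i-1)\le\lambda$, which proves (b).

AM–GM gives $L_i\le\lambda^iE_{i-1}^i/E_i^{i-1}$. Lemma 5 then gives the first bound in (c).

For the second, put $g=E_{i-1}^{1/(i-1)}$ and $\varepsilon=i/(5(r-1))$. Maclaurin's inequality gives $g\le\mu$. So Lemma 5 gives $E_i\ge g^ie^{-\varepsilon/g^2}\ge g^i-\varepsilon g^{i-2}$. The tangent line to $X^{i-1}$ at $g$ now shows that

$$\begin{aligned}\lambda(\lambda+\varepsilon/\lambda)^{i-1}&\ge\lambda g^{i-1}+(i-1)g^{i-2}(\lambda^2+\varepsilon-\lambda g)\\&\ge L_i+(i-1)g^{i-2}(g-\lambda)^2\ \ge\ L_i.\qquad∎\end{aligned}$$

## 5. Iterated cones

For $1\le k<d$ and an integer $a\ge1$, we build a $d$-colorable complex $C(a,k,d)$ with $f_k=a$. This is the cascade construction underlying [FFK].

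Choose $n$ maximal with $f_k(T_{n,d})\le a$, and put $b=a-f_k(T_{n,d})$. The complex will lie between $T_{n,d}$ and $T_{n+1,d}$. It therefore embeds in every $T_{N,d}$ with $f_k(T_{N,d})>a$.

If $b=0$, which always holds when $k=1$, take $C(a,k,d)=T_{n,d}$. Otherwise, consider the link of the new vertex of $T_{n+1,d}$. It is a Turán complex with $d-1$ classes and with $f_{k-1}>b$. By induction it contains a copy of $C(b,k-1,d-1)$. Attach to $T_{n,d}$ the cone over that copy. Then $f_k=a$ and

$$f_K\big(C(a,k,d)\big)=f_K(T_{n,d})+f_k\big(C(b,k-1,d-1)\big).\tag{3}$$

By convention, all face numbers of $C(0,k,d)$ are zero. For $\lambda>0$, put

$$\Phi(a)=\frac{\lambda Ra-k\,f_K(C(a,k,d))-k}{\binom dK},\qquad V_{d,k}(\lambda)=\sup_{a\ge0}\Phi(a).$$

An upper bound on $\Phi(a)$ is a lower bound on the number of $K$-element faces. For $k\ge2$, equation (3) gives

$$V_{d,k}(\lambda)\le M_{d,K}(\lambda)+\frac Kd\cdot\frac k{k-1}\,V_{d-1,k-1}\Big(\frac{k-1}k\lambda\Big).\tag{4}$$

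We also need the fully expanded recursion. For $2\le i\le k$ and $r=R+i-1$, put

$$\Lambda_i=\sup_{n\ge0}\big(\lambda Rf_{i-1}(T_{n,r})-kf_i(T_{n,r})\big)=\binom ri\frac k{i-1}\,M_{r,i}\Big(\frac{i-1}k\lambda\Big)\ge0 .$$

Let $W=\big(\sum_{i=2}^k\Lambda_i-k\big)/\binom dK$. If $\tau$ lists the class sizes of the first Turán complex $T_{n,d}$ in the construction, iterating (3) gives

$$\Phi(a)\le L_K(\tau,\lambda)+W,\qquad V_{d,k}(\lambda)\le M_{d,K}(\lambda)+W.\tag{5}$$

By Lemma 6(b),

$$\Lambda_i\le\lambda\binom{R+i-1}i\quad\text{whenever }(i-1)\lambda\le k.\tag{6}$$

**Lemma 7.** *If $k\ge2$ and $\lambda\le k/(k-1)$, then $W\le\lambda K\min\{\frac13,\frac w2\}$. If also $k\ge3$, then $W\le\lambda K\min\{\frac13,\frac{4w}9\}$.*

*Proof.* Summing (6) and using $k\ge(k-1)\lambda$, we get $W\le\lambda Ku$, where

$$u=\frac1R\Big(1-\frac d{\binom dk}\Big).$$

If $R=1$, then $u=0$.

Suppose $R\ge3$, so that $u\le\frac13$. For $k=2$, we have $u\le1/(d-1)=w/2$. For $k\ge3$, we have $u/w\le(k+R-1)/(kR)$. This is at most $\frac49$ unless $(k,R)$ is $(3,3)$, $(3,4)$ or $(3,5)$ up to order. In those cases $u/w$ equals $\frac7{18}$, $\frac25$ and $\frac25$.

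Suppose $R=2$. The expression defining $\Lambda_i$ equals $0$ for $n<i-1$, equals $2\lambda$ for $n=i-1$, and equals $2i\lambda-k$ for $n=i$. For $n>i$, Lemma 6(b) bounds it by $(i+1)(i\lambda-k)\le2i\lambda-k$. Thus $\Lambda_i\le\lambda(2+\max\{0,2i-k-1\})$, and

$$\sum_i\Lambda_i-k\le\lambda(k^2/4+k-1)\le\lambda(k+2)^2/4 .$$

Hence $W\le\lambda Ku'$ with $u'=(k+2)/(4K)\le\frac13$. Finally, $u'/w=(k+2)/(4k)$, which equals $\frac12$ for $k=2$ and is at most $\frac5{12}$ for $k\ge3$. ∎

The next proposition is the main estimate. Its bound matches the second inequality in (2).

**Proposition 8.** *If $2\le k<d$ and $1\le\lambda\le k$, then*

$$V_{d,k}(\lambda)\le\lambda^K(1+z)^{K/6},\qquad\text{where } z=\frac{9w}{2\lambda^2}.$$

*Proof.* We use induction on $k$. Cases 1–3 are direct, and Case 4 is the inductive step.

**Case 1: $k=2$.** Put $n=d-1\ge2$. By (5) and Lemma 6(a),(c),

$$n(V_{d,2}-\lambda^3)\le1.2\lambda+\frac{1.5n\lambda^2}{n+1}+\rho,\qquad\rho=\frac{0.36}n+\frac{1.5(n-8)}{n^2-1}.$$

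For $n=2$, we have $\rho=-2.82$. For $n\ge3$, we have $\rho\le0.1$. This is immediate for $n\le8$, and for $n\ge9$ it follows from $(n-8)/(n^2-1)\le\frac1{30}$.

Since $\sqrt{1+z}\ge1+2z/(4+z)$, it suffices to show

$$\frac{18n\lambda^2}{4n\lambda^2+9}-\frac{1.5n\lambda}{n+1}\ge1.2+\frac\rho\lambda .$$

The left side is concave for $\lambda\in[1,2]$. Its endpoint values are

$$\frac{12n^2+4.5n}{(4n+9)(n+1)}\qquad\text{and}\qquad\frac{24n^2+45n}{(16n+9)(n+1)}.$$

For $n\ge3$, both exceed $1.3$. For $n=2$, both are positive while the right side is negative.

**Case 2: $k\ge3$ and $1\le\lambda\le k/(k-1)$.** Put

$$u=\min\{\tfrac13,\tfrac{4w}9\},\qquad A=\lambda e^{w/11},\qquad B=\lambda(1+z)^{1/6}.$$

By (5), Lemma 6(c) and Lemma 7, we have $V_{d,k}\le A^K+\lambda Ku$. It suffices to prove $B^4-A^4\ge4\lambda u$. Indeed, then $B\ge A\ge1$, and

$$\frac{B^K-A^K}K=\int_A^Bx^{K-1}dx\ge\int_A^Bx^3dx\ge\lambda u .$$

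With $\sigma=\lambda^{-2}\in[\frac49,1]$, the required inequality is

$$(1+4.5w\sigma)^{2/3}-e^{4w/11}-4u\sigma^{3/2}\ge0 .$$

The left side is concave in $\sigma$, and concave in $w$ on each of $[0,\frac34]$ and $[\frac34,1]$. It vanishes at $w=0$. At the remaining corners $(\sigma,w)=(1,\frac34)$, $(\frac49,\frac34)$, $(1,1)$, $(\frac49,1)$, it exceeds $0.02$, $0.13$, $0.34$, $0.24$ respectively.

**Case 3: $k=3$ and $\frac32\le\lambda\le3$.** Lemma 6(c) and (6) give

$$M_{d,4}(\lambda)\le\lambda^4+\frac{2.4\lambda^2}{d-1}+\frac2{(d-1)^2},$$

$$\frac{\Lambda_3}{\binom d4}\le\frac1d\Big(\frac{16\lambda^3}9+\frac{4.8\lambda}{d-2}+\frac{2.16}{(d-2)^2}\Big),\qquad\frac{\Lambda_2}{\binom d4}\le\frac{12\lambda}{d(d-1)}.$$

The inequality $(1+z)^{2/3}\ge1+\frac23z-\frac19z^2$ gives

$$\lambda^4(1+z)^{2/3}\ge\lambda^4+\frac{9\lambda^2}{d-1}-\frac{20.25}{(d-1)^2}.$$

Substitute these in (5) and multiply by $d(d-1)/\lambda$. It then suffices to show

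$$6.6\,d\lambda-\frac{16}9(d-1)\lambda^2\ge12+\frac{4.8(d-1)}{d-2}+\frac{c_d}\lambda,$$

where

$$c_d=\frac{22.25\,d}{d-1}+\frac{2.16(d-1)}{(d-2)^2}-\frac{72}{(d-2)(d-3)}.$$

The left side is concave in $\lambda$, so it is at least $\min\{5.9d+4,\ 3.8d+16\}$. The following bounds finish the case.

| | $c_d$ less than | right side less than | left side at least |
|---|---|---|---|
| $d=4$ | 0 | 20 | 27.6 |
| $d=5$ | 17 | 30 | 33.5 |
| $d\ge6$ | 28 | 37 | 38.8 |

**Case 4: $k\ge4$ and $k/(k-1)\le\lambda\le k$.** The induction hypothesis applies to the last term of (4). Since $(k-1)/(d-2)\le w$, its parameter $z'$ satisfies $z'\le zk^2/(k-1)^2$. Hence $k(z'-z)\le\frac{28}9z$, and

$$k\log(1+z')-K\log(1+z)\le\frac{28}9\cdot\frac z{1+z}-\log(1+z)\le\frac{19}9-\log\frac{28}9 .$$

It follows that $(1+z')^{k/6}\le1.18\,(1+z)^{K/6}$. Also $(1-1/k)^{k-1}\le\frac{27}{64}$, and $1.18\cdot\frac{27}{64}<\frac12$. So (4) and Lemma 6(c) give

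$$\frac{V_{d,k}(\lambda)}{\lambda^K(1+z)^{K/6}}\le e^{-Kc}+q,$$

where

$$q=\frac K{2d\lambda},\qquad c=\frac16\log(1+z)-\min\Big\{\frac w{5\lambda^2},\frac1{11}\Big\}.$$

It remains to show that $Kc\ge-\log(1-q)$.

Put $P=\sqrt w/(2\lambda)$, so that $z=18P^2$. Since $K/d=Kw/(k+w)\le\sqrt w$, we have

$$q\le P\le\frac{k-1}{2k},\qquad c\ge c_0(P):=\frac16\log(1+18P^2)-\frac45P^2 .$$

*(i) Suppose $P\le\frac18$.* First, $k+w\ge\lambda+4w/\lambda$. For $\lambda\ge4$, this follows from $k\ge\lambda$. For $\lambda\le4$, it follows from $k\ge4$ and $(4-\lambda)(1-w/\lambda)\ge0$. Consequently

$$\frac qK=\frac{2P^2\lambda}{k+w}\le\frac{2P^2}{1+16P^2}.$$

Next, $c_0(P)\ge2P^2(1.1-13.5P^2)$, and

$$(1.1-13.5P^2)(1+16P^2)=1.1+4.1P^2-216P^4\ge1.1 .$$

Hence $Kc\ge1.1q\ge-\log(1-q)$, because $q\le\frac18$.

*(ii) Suppose $\frac18\le P\le\frac38$.* The function

$$\frac{\log(1+18P^2)}P=\int_0^{18}\frac{P}{1+sP^2}\,ds$$

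is concave on this interval, because $18P^2\le3$. So $\big(5c_0(P)+\log(1-P)\big)/P$ is concave as well. It is positive at both endpoints:

$$5c_0(\tfrac18)>0.14>\log\tfrac87,\qquad5c_0(\tfrac38)>0.48>\log\tfrac85 .$$

Thus $Kc\ge5c_0(P)\ge-\log(1-P)\ge-\log(1-q)$.

*(iii) Suppose $P>\frac38$.* Then $k\ge5$, and $c\ge\frac16\log\frac{113}{32}-\frac1{11}>0.119$. So $Kc>0.71>\log2\ge-\log(1-q)$. ∎

## 6. Proof of Theorem A

We first combine the arithmetic gap with the construction.

**Proposition 9.** *Let $2\le k<d$, and let $\alpha\in\mathbb R^d$ be a conjugate vector with $E_1,\dots,E_K\ge1$ and $\lambda:=E_K/E_k\le k$. Then $C=C(e_k(\alpha),k,d)$ satisfies $f_K(C)\ge e_K(\alpha)$.*

*Proof.* Put $a=e_k(\alpha)$ and $G=E_K^{1/K}\ge1$. We claim that $\Phi(a)<G^K$. For $\lambda\ge1$, this follows from Proposition 8 and (2).

Let $\lambda<1$, and put $u=\min\{\frac13,\frac w2\}$. Since $a\ge\binom dk$, the first Turán complex in $C$ has at least $d$ vertices. By (5), Lemma 6(b) and Lemma 7,

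$$\Phi(a)\le K\lambda(1+u)-k .$$

For $0\le u\le\frac13$, we have

$$9G^4(1+u)^2\le(2+G^3)^2(G^2+3u).$$

By convexity in $u$, it is enough to check the endpoints. At $u=0$, use $2+G^3\ge3G$. At $u=\frac13$, use $(2+G^3)^2\ge8G^3$ and $G^2+1\ge2G$.

By (2), $\lambda^2<G^4/(G^2+3u)$. Since $G\ge1$ and $K\ge3$, it follows that

$$\lambda(1+u)<1+\frac{G^3-1}3\le1+\frac{G^K-1}K .$$

This proves the claim.

Finally, $\lambda Ra=Ke_K(\alpha)$, so the claim reads

$$Ke_K(\alpha)-kf_K(C)-k<e_K(\alpha).$$

Thus $f_K(C)>e_K(\alpha)-1$, and both numbers are integers. ∎

Larger values of $\lambda$ are handled by translation. This may produce negative entries, so the inductive statement allows them.

**Theorem 10.** *Let $\alpha\in\mathbb R^d$ be a conjugate vector, let $K\le d$, and suppose that $E_j(\alpha)\ge1$ for $1\le j\le K$. Then $(1,e_1(\alpha),\dots,e_K(\alpha))$ is the $f$-vector of a $d$-colorable complex.*

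*Proof.* We use induction on $K$ and, for fixed $K$, on the positive integer $e_1(\alpha)$. The case $K=1$ is trivial.

Let $K=2$. Since $\operatorname{Disc}(\alpha)\ge1$, AM–GM gives $\sum_{i<j}(\alpha_i-\alpha_j)^2\ge\binom d2$. So $\alpha$ has variance at least $(d-1)/(2d)\ge\frac14$. The class sizes of $T_{e_1(\alpha),d}$ have the same mean and variance at most $\frac14$. By (1), this complex has at least $e_2(\alpha)$ edges, and we take a subgraph.

Let $K=k+1\ge3$, and put $\lambda=E_K/E_k$. If $\lambda\le k$, the result follows from the induction hypothesis for $k$, Proposition 9 and the Frankl–Füredi–Kalai theorem.

Suppose $\lambda>k$. Newton's inequalities give $E_j/E_{j-1}\ge k$ for $1\le j\le K$. The vector $\beta=(\alpha_i-1)_i$ is again a conjugate vector, and

$$E_j(\beta)=\sum_{i=0}^j(-1)^i\binom jiE_{j-i}(\alpha).$$

For $1\le j\le k$, the terms of this sum are nonincreasing in absolute value. The last two have absolute values $jE_1(\alpha)\ge2$ and $1$. Grouping the terms in pairs gives $E_j(\beta)\ge1$.

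We claim that some $d$-colorable complex $\Delta$ satisfies

$$f_j(\Delta)=e_j(\beta)\quad(j\le k),\qquad f_K(\Delta)\ge e_K(\beta).$$

If $E_K(\beta)\ge1$, this follows by induction on $e_1$. Otherwise, induction on $K$ realizes $(1,e_1(\beta),\dots,e_k(\beta))$. The simplex on $d$ vertices has $f_k=\binom dk\le e_k(\beta)$ and $f_K=\binom dK>e_K(\beta)$. So the Frankl–Füredi–Kalai theorem lets us append the entry $\binom dK$, which proves the claim.

Fix a coloring of $\Delta$, and add one new vertex of each color. Let $\Delta^+$ consist of all sets with no repeated color whose old vertices form a face of $\Delta$. Then

$$f_j(\Delta^+)=\sum_{i\le j}\binom{d-i}{j-i}f_i(\Delta),\qquad e_j(\alpha)=\sum_{i\le j}\binom{d-i}{j-i}e_i(\beta).$$

So $f_j(\Delta^+)=e_j(\alpha)$ for $j\le k$, and $f_K(\Delta^+)\ge e_K(\alpha)$. Delete all faces with more than $K$ elements, and then the surplus $K$-element faces. ∎

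*Proof of Theorem A.* Write $p(t)=\prod_{i=1}^d(1+\alpha_it)$, with all $\alpha_i>0$. The polynomial $\prod(X-\alpha_i)$ is monic with integer coefficients. Factoring it into irreducibles divides the $\alpha_i$ into conjugate vectors.

If one of these vectors has length $r$, the product $E_r$ of its entries is a positive integer. AM–GM then gives $E_j\ge E_r^{j/r}\ge1$ for all $j\le r$. By Theorem 10, the corresponding factor of $p$ is the $f$-polynomial of an $r$-colorable complex.

The join of these complexes is $d$-colorable and has $f$-polynomial $p$. It has dimension $d-1$, so it is balanced. ∎
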